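\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title{An elementary approach to slopes and concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degtyarev, Florens and Lecuona showed that, away from the concordance roots,
the slope of a colored link is a concordance invariant. We derive their
theorem from Alexander duality, the Mayer--Vietoris sequence and Krull's
intersection theorem. The proof needs no tubular neighborhood of the
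concordance and no theory of topological $4$-manifolds, and it applies even if
the concordance is not locally flat. We also give a short proof of their
formula for the slope in terms of a C-complex.
\end{abstract}

\maketitle

\section{Introduction}

The slope of a colored link $K\cup L$ with a distinguished component~$K$ was
introduced by Degtyarev, Florens and Lecuona~\cite{DFL1}. It records the linear
relation between the meridian and the longitude of~$K$ in the twisted homology
of the link complement, and it generalizes the $\eta$-function of Kojima and
Yamasaki~\cite{KY}. By the main theorem of~\cite{DFL2}, concordant links have
the same slope at each admissible character that is not a concordance root in
the sense of~\cite{NP,CNT}. Our purpose is to prove this theorem with textbook
tools only, see Theorem~\ref{th.main}.

The proof in~\cite[\S3]{DFL2} works in the exterior of a framed tubular
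neighborhood of the concordance. For locally flat annuli, the existence of a
tubular neighborhood is a deep theorem of Freedman and Quinn~\cite[\S9.3]{FQ},
which rests on the disk embedding theorem. The framing must then match the
Seifert framings at both ends. Finally, one invokes the vanishing lemma
\cite[Lemma~2.16]{CNT}. Its proof uses determinants, so that one also needs a
finite chain model for a compact topological $4$-manifold (see~\cite{FNOP} for
these foundations).

We keep from~\cite{DFL2} the plan of comparing the two links in the complement
of the concordance, but we use the \emph{open} complement and need none of these
ingredients. The framed neighborhood is replaced with one Mayer--Vietoris
sequence. The vanishing lemma is replaced with an injectivity statement,
Lemma~\ref{lem.inj}, in which only the link complement has to be of finite type.
Local flatness is never used, so the conclusion is stronger than that
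of~\cite{DFL2}: it holds for $I$-equivalent links.

The closest precedents concern other invariants of $I$-equivalence: the nilpotent
quotients of the link group (Stallings~\cite{St}), Milnor's invariants
(Casson~\cite{Ca}), and the $\eta$-function itself~\cite{KY}. The use of
Alexander duality is standard in that subject, cf.~\cite[\S2]{Me}. The induction
in Lemma~\ref{lem.inj} is a commutative version of that of Stallings, and adic
completions of link modules are a classical tool, see~\cite{Hi}.

The second result of~\cite{DFL2} expresses the slope through the Seifert forms of
a C-complex~\cite{Co,CF}. We shorten its proof as well, see
Theorem~\ref{th.formula}. Instead of computing the twisted homology of the
C-complex, we exhibit one family of relations and count dimensions. The chains
giving these relations are a three-dimensional version of those of Conway, Friedl
and Toffoli~\cite[\S4.1]{CFT}.

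Section~\ref{S.slopes} fixes the definitions, and Section~\ref{S.conc} contains
the whole proof of the main theorem. The C-complex formula, which is independent
of it, is stated in Section~\ref{S.forms} and proved in Section~\ref{S.proof}.

\section{Slopes}\label{S.slopes}

All links are tame and oriented. A \emph{$(1,\mu)$-colored link}
$K\cup L\subset S^3$ consists of a knot~$K$ and a link
$L=L_1\cup\dots\cup L_\mu$, where $L_i$ is the sublink of color~$i$. A point
$\omega\in(\C^\times)^\mu$ defines the character
\begin{equation}\label{eq.char}
\gamma\longmapsto\prod_i\omega_i^{\lk(\gamma,L_i)}
\end{equation}
of $H_1(S^3\sm L)$, and hence a local system $\C(\omega)$ of rank one. We write
$H_*^\omega$ for singular homology with these coefficients.

The character is \emph{admissible} if it takes the value~$1$ on~$K$. Then
$\C(\omega)$ is trivial on a tubular neighborhood of~$K$, and a trivialization
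turns the meridian~$m$ and the Seifert longitude~$\ell$ into twisted cycles.
Here $\lk(m,K)=1$ and $\lk(\ell,K)=0$. Let $X:=S^3\sm(K\cup L)$ and
\[
\CZ(\omega):=\bigl\{(a,b)\in\C^2\bigm| am+b\ell=0\text{ in }H_1^\omega(X)\bigr\}.
\]
Another trivialization multiplies $m$ and $\ell$ by a common factor and gives the
same space.

\begin{definition}[see~\cite{DFL1,DFL2}]\label{def.slope}
Let $\omega$ be admissible, with all $\omega_i\ne1$. If $\CZ(\omega)$ is a line,
spanned by $(a,b)$, the \emph{slope} is $(K/L)(\omega):=-a/b\in\C\cup\infty$.
Otherwise, the slope is undefined. For an arbitrary admissible character, one
first discards each color~$i$ with $\omega_i=1$, together with the sublink~$L_i$.
\end{definition}

\section{Concordance of links}\label{S.conc}

Let $Y:=S^3\times[0,1]$. An \emph{$I$-equivalence} between two colored links is a
collection of disjoint, topologically embedded annuli
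$S^1\times[0,1]\hookrightarrow Y$, each meeting $S^3\times s$ exactly in
$S^1\times s$, $s=0,1$, such that these circles form the two links. The two ends
of each annulus must have the same color and be oriented by~$S^1$. A
\emph{concordance} is an $I$-equivalence whose annuli are locally flat.

\subsection{The invariance theorem}
A point $\omega\in(\C^\times)^\mu$ is a \emph{concordance root} if $p(\omega)=0$
for some $p\in\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$ with $p(1,\dots,1)=\pm1$. The
admissible characters other than concordance roots form a set denoted by
$\CA_c(K/L)$.

\begin{theorem}[cf.~{\cite[\S3]{DFL2}}]\label{th.main}
If the $(1,\mu)$-colored links $K^0\cup L^0$ and $K^1\cup L^1$ are concordant, or
merely $I$-equivalent, then $\CA_c(K^0/L^0)=\CA_c(K^1/L^1)$. For each $\omega$ in
this set,
\[
(K^0/L^0)(\omega)=(K^1/L^1)(\omega),
\]
one side being defined if and only if the other is.
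\end{theorem}

The proof is given in \S\ref{s.proof}. Its algebraic input is Krull's
intersection theorem \cite[Theorem~10.17]{AM}: \emph{if $J$ is an ideal of a
commutative Noetherian ring and $M$ is a finitely generated module, then each
element of $\bigcap_nJ^nM$ is annihilated by an element of $1+J$.}

\begin{lemma}\label{lem.inj}
Let $X\subset W$ be manifolds, not necessarily compact, such that
$H_*(W,X;\Z)=0$ and $X$ is homotopy equivalent to a finite CW-complex. Let $W$
carry a character whose values are Laurent monomials in
$\omega_1,\dots,\omega_\mu$, where $\omega$ is not a concordance root. Then
$H_1^\omega(X)\to H_1^\omega(W)$ is injective.
\end{lemma}

\begin{proof}
Consider the Noetherian ring
$R:=\Z[\omega_1^{\pm1},\dots,\omega_\mu^{\pm1}]\subset\C$ and its ideal
$J:=(\omega_1-1,\dots,\omega_\mu-1)$. Each element of $1+J$ has the form
$p(\omega)$ with $p(1,\dots,1)=1$, so it is nonzero.

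The character makes every $R$-module a local system on~$W$. The systems
$J^n/J^{n+1}$ are constant; hence, $H_*(W,X;J^n/J^{n+1})=0$ by universal
coefficients. By induction, the coefficient exact sequences give
$H_*(W,X;R/J^n)=0$. Thus, $H_1(X;R/J^n)\to H_1(W;R/J^n)$ is injective for all~$n$.

Let $C_*$ be the twisted cellular complex over~$R$ of a finite model of~$X$, and
let $M:=C_1/\partial C_2$. Then $H_1(X;R)\subset M$ and
$H_1(X;R/J^n)\subset M/J^nM$. It follows that the kernel of
$H_1(X;R)\to H_1(W;R)$ lies in $\bigcap_nJ^nM$. By Krull's theorem, this kernel
is $R$-torsion, and it disappears upon tensoring with the flat $R$-module~$\C$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}
Let $D$ be the annulus joining $K^0$ to~$K^1$, and let $A=A_1\cup\dots\cup A_\mu$
be the union of the other annuli, grouped by color. Untwisted homology is taken
over~$\Z$.

\smallskip
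\emph{The complement.}
Let $\Gamma$ be any union of the annuli, with ends $\Gamma^0$ and $\Gamma^1$. We
claim that
\begin{equation}\label{eq.duality}
H_*(Y\sm\Gamma,\,S^3\sm\Gamma^s)=0,\qquad s=0,1.
\end{equation}
By symmetry, take $s=0$. Cap $Y$ off to a sphere $S^4=B^0\cup Y\cup B^1$. The
subset $B^1\cup\Gamma$ is homeomorphic to a contractible finite complex. By
Alexander duality, which requires no tameness of the embedding \cite[\S3.3]{Ha},
its complement is acyclic. The hypersurface $S^3\sm\Gamma^0$ cuts this complement
into two manifolds, whose interiors are those of $B^0$ and $Y\sm\Gamma$. The
Mayer--Vietoris sequence now gives~\eqref{eq.duality}.

\smallskip
\emph{The character.}
If $\Gamma$ is a single annulus, coning off its ends in $B^0$ and $B^1$ yields an
oriented $2$-sphere. Linking with this sphere is a homomorphism
$\lk(\,\cdot\,,\Gamma)\colon H_1(Y\sm\Gamma)\to\Z$. It restricts to
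$\lk(\,\cdot\,,\Gamma^s)$ at both ends, as one sees by pushing a spanning surface
from $S^3\times s$ slightly into~$B^s$. By~\eqref{eq.duality}, it is an
isomorphism.

Formula~\eqref{eq.char}, with $A_i$ in place of~$L_i$, therefore extends the
characters~$\omega$ of both links to $Y\sm A$. Since $D\subset Y\sm A$ is a
homotopy from $K^0$ to~$K^1$, the two links have the same admissible characters,
and hence the same set~$\CA_c$. Fix $\omega\in\CA_c$. Discarding the colors with
$\omega_i=1$ and their annuli leaves an admissible character that is not a
concordance root. So it suffices to show that the spaces $\CZ(\omega)$ of the two
links coincide.

\smallskip
\emph{The meridian and the longitude.}
An annulus is an absolute neighborhood retract, so $D$ is a retract of an open
set $N\subset Y\sm A$. For $N$ small enough, the retraction is homotopic to the
inclusion in $Y\sm A$, along short geodesics. Since $\C(\omega)$ is trivial
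on~$D$, it is trivial on~$N$. Fix a trivialization, and take $m^s,\ell^s$ on a
tubular neighborhood of $K^s\subset S^3\times s$ contained in~$N$.

As $H_2(Y)=0$, the Mayer--Vietoris sequence of the open cover $Y=N\cup(Y\sm D)$
gives an injection
\[
H_1(N\sm D)\hookrightarrow H_1(N)\oplus H_1(Y\sm D)=H_1(N)\oplus\Z,
\]
the last coordinate being $\lk(\,\cdot\,,D)$. It takes $m^s$ to $(0,1)$ and
$\ell^s$ to $([K^s],0)$, and $[K^0]=[K^1]$ because $D\subset N$. Hence, $m^0=m^1$
and $\ell^0=\ell^1$ in $H_1(N\sm D)$. The same equalities then hold in
$H_1^\omega(W)$, where $W:=Y\sm(D\cup A)$.

By~\eqref{eq.duality} and Lemma~\ref{lem.inj}, the class $am^s+b\ell^s$ vanishes
in the twisted homology of $S^3\sm(K^s\cup L^s)$ if and only if it vanishes in
$H_1^\omega(W)$. The latter condition does not depend on~$s$.
\qed

\section{Slopes and Seifert forms}\label{S.forms}

From now on, untwisted homology is taken over~$\C$, and all $\omega_i\ne1$.

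\subsection{C-complexes}
A \emph{C-complex} for~$L$ (see~\cite{Co,CF}) is a union $F$ of Seifert surfaces
$F_i$ of the sublinks~$L_i$ that meet only in disjoint \emph{clasps}. Near a
clasp there are coordinates in which
\[
F_i=\{z=0,\ x\le1\},\qquad F_j=\{y=0,\ x\ge-1\},
\]
with positive normals $\partial_z$ and $\partial_y$. We call a loop in~$F$
\emph{proper} if it avoids $L$ and the clasps, except that it may pass from one
surface to another along the $x$-axis of such a chart. Up to homotopy, $F$
consists of the surfaces $F_i$ joined by one arc for each clasp, so $H_1(F)$ has a
basis of proper loops.

For each $k$, choose a vector field $\nu_k$ positively transverse to~$F_k$ and
tangent to the other surfaces. Near a clasp as above, let $\nu_i=\partial_z$,
$\nu_j=\partial_y$, and let the other fields vanish. For a proper loop~$\alpha$
and $u\in[-1,1]^\mu$, denote by $\alpha^u$ the image of $\alpha$ under the flow of
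$\sum u_k\nu_k$ for a small time~$\delta$. If $\varepsilon\in\{\pm1\}^\mu$, the
\emph{push-off} $\alpha^\varepsilon$ misses~$F$. The push-offs define the Seifert
operators of~\cite{CF},
\[
\Theta^\varepsilon\colon H_1(F)\to H_1(S^3\sm F)=H^1(F).
\]
Put $c_i^+:=(1-\omega_i^{-1})^{-1}$, $c_i^-:=(1-\omega_i)^{-1}$, and
$c^\varepsilon:=\prod_ic_i^{\varepsilon_i}$. Since $c_i^++c_i^-=1$, we have
$\sum_\varepsilon c^\varepsilon=1$. The operator considered in~\cite{DFL2} is
\[
E=E(\omega):=\sum_\varepsilon c^\varepsilon\Theta^\varepsilon.
\]

\subsection{The statement}
Assume that $F$ is disjoint from~$K$. Then all $\lk(K,L_i)=0$, and every
character is admissible. Let $\kappa:=[K]\in H_1(S^3\sm F)=H^1(F)$, so that
$\langle\alpha,\kappa\rangle=\lk(\alpha,K)$, and let $(\Ker E)^\perp\subset H^1(F)$
be the annihilator of $\Ker E$.

\begin{theorem}[see~{\cite[\S4]{DFL2}}]\label{th.formula}
If $\kappa$ lies in both $\im E$ and $(\Ker E)^\perp$, then
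$(K/L)(\omega)=-\langle\alpha,\kappa\rangle$ for any $\alpha$ with
$E\alpha=\kappa$. If $\kappa$ lies in neither space, the slope is~$\infty$. If it
lies in exactly one, the slope is undefined.
\end{theorem}

\section{Proof of Theorem~\ref{th.formula}}\label{S.proof}

Trivialize $\C(\omega)$ over $S^3\sm F$ so that transport across $F_k$ in the
positive direction is multiplication by~$\omega_k$. Let $P$ be a closed regular
neighborhood of~$F$ disjoint from~$K$, and let $\Sigma:=\partial P$. On a basis of
proper loops, define a linear map
\[
e\colon H_1(F)\to H_1(P\sm F)=H_1(\Sigma),\qquad
e(\alpha):=\sum_\varepsilon c^\varepsilon\alpha^\varepsilon.
\]

\begin{lemma}\label{lem.kernel}
The kernel $V_\omega$ of $H_1(\Sigma)\to H_1^\omega(P\sm L)$ equals $\im e$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a proper loop. The loops $\alpha^u$ form a map
$S^1\times[-1,1]^\mu\to P$. Cut $S^1$ at the points where $\alpha$ passes through
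the center of a clasp. Each piece~$\gamma$ (the whole circle, if there are no
cuts) runs in a single surface~$F_i$, which near a clasp we take to be the one
containing the whole half-axis. We use two kinds of faces:
\begin{itemize}
\item the bands over such a piece~$\gamma$, on which $u_i$ varies;
\item the squares over a cut point~$p$ between $F_i$ and~$F_j$, on which $u_i$
and $u_j$ vary.
\end{itemize}
In both cases, the other coordinates $u_k$ equal~$\pm1$. In the chart of a clasp,
these faces are $\{x\le0,\ y=\pm\delta,\ |z|\le\delta\}$,
$\{x\ge0,\ |y|\le\delta,\ z=\pm\delta\}$, and $\{x=0,\ |y|,|z|\le\delta\}$. Thus,
they miss~$L$ and meet $F_k$ exactly where $u_k=0$. On their union, $\C(\omega)$
is therefore the product of the local systems on the intervals $[-1,1]$ that jump
by $\omega_k$ at $u_k=0$.

The twisted boundary of the $k$-th interval is $\omega_k[1]-[-1]$. Hence, a
multiple $s_k$ of this interval has boundary $q_k:=c_k^+[1]+c_k^-[-1]$. Let
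$q:=q_1\times\dots\times q_\mu$, so that $S^1\times q$ represents $e(\alpha)$.
Replacing $q_i$ with $s_i$ in this product gives a $1$-chain $\sigma_i$ with
$\partial\sigma_i=q$. Replacing both $q_i$ and~$q_j$ gives a $2$-chain
$\sigma_{ij}$ with $\partial\sigma_{ij}=\pm(\sigma_i-\sigma_j)$. Summing over the
pieces $\gamma\subset F_i$, we obtain
\[
\partial\sum_\gamma\gamma\times\sigma_i
 =-S^1\times q+\sum_p p\times(\sigma_i-\sigma_j),
\]
where $\alpha$ passes from $F_i$ to $F_j$ at~$p$. Each term of the last sum is
$\pm\partial(p\times\sigma_{ij})$. Thus, $\im e\subset V_\omega$.

Since $\sum c^\varepsilon=1$, the map $e$ is a section of
$H_1(\Sigma)\to H_1(P)=H_1(F)$. Hence, $\dim V_\omega\ge\dim\im e=b_1(F)$, and
likewise $\dim V_{\omega^{-1}}\ge b_1(F)$. By Poincar\'e duality in $P\sm L$, the
spaces $V_\omega$ and $V_{\omega^{-1}}$ are orthogonal for the nondegenerate
intersection form on $H_1(\Sigma)=H_1(P)\oplus H_1(S^3\sm F)$, a space of
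dimension $2b_1(F)$. So both inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.formula}]
The surface $\Sigma$ cuts $X$ into $P\sm L$ and a manifold
$Q\simeq S^3\sm(F\cup K)$, on which $\C(\omega)$ is trivialized. In
\[
H_1(Q)=H_1(S^3\sm F)\oplus H_1(S^3\sm K)=H^1(F)\oplus\C,
\]
we have $m=(0,1)$, $\ell=(\kappa,0)$, and
$e(\alpha)=(E\alpha,\langle\alpha,\kappa\rangle)$. By the Mayer--Vietoris sequence,
the kernel of $H_1(Q)\to H_1^\omega(X)$ is the image of~$V_\omega$.
Lemma~\ref{lem.kernel} then gives
\[
\CZ(\omega)=\bigl\{(a,b)\bigm|
 E\alpha=b\kappa\text{ and }\langle\alpha,\kappa\rangle=a
 \text{ for some }\alpha\in H_1(F)\bigr\}.
\]
This space contains a vector with $b\ne0$ if and only if $\kappa\in\im E$, and it
contains $(1,0)$ if and only if $\kappa\notin(\Ker E)^\perp$. If only the first
condition holds, it is the line spanned by $(\langle\alpha,\kappa\rangle,1)$, where
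$E\alpha=\kappa$. If only the second holds, it is the line spanned by $(1,0)$. If
both or neither hold, its dimension is $2$ or~$0$.
\end{proof}

\end{document}
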